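\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Imag}{Im}

\title[Plurigenera and wall crossing on the plane]{Plurigenera and wall crossing for moduli of sheaves on the projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the moduli space $M_H(v)$ of stable sheaves of primitive type on $\PP^2$ is weak Fano, and that Bridgeland wall crossing runs its directed minimal model program.
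\end{abstract}

\maketitle

\section{Introduction}

Let $v$ be a primitive class of positive rank in the Grothendieck group of the complex projective plane, and let $M=M_H(v)$ be the moduli space of Gieseker semistable sheaves of class $v$. There are two ways to produce other models of $M$. Mori theory attaches to a $\QQ$-line bundle $L$ the scheme $\Proj R(M,L)$, where
$$R(M,L)=\bigoplus_n H^0(M,nL)$$
and $n\ge0$ runs over the multiples of a sufficiently divisible integer. Bridgeland's theory provides a half plane of stability conditions $\sigma_{s,t}$, each with a moduli space of objects of class $v$. This space is constant along a family of nested semicircles. We denote it by $M_x$ on the semicircle with center $(x,0)$, so that decreasing $t$ means increasing $x$. It is polarized by a determinant line bundle $\lambda_x$, which is also defined on $M$.

The two constructions were first compared by Arcara, Bertram, Coskun and Huizenga \cite{ABCH}, for Hilbert schemes of points. Bertram, Martinez and Wang \cite[Theorem 1.1]{BMW} treated every primitive $v$. Relying on \cite{DLP,Dr,Li}, they showed that $M$ is a smooth weak Fano variety of Picard rank at most two. They identified the models in its directed minimal model program (MMP) with the normalized main components of the $M_x$, provided that the general point of each exceptional locus is a sheaf. Li and Zhao \cite{LZ1,LZ2} removed this proviso and proved smoothness and irreducibility in every chamber; theirs is the closest work to the present note. They use dimension estimates for loci of quiver representations and the general theory of variation of GIT. As in \cite{CHW}, they reach the end of the program through the classification of exceptional bundles. They also locate the walls, which we do not attempt.

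Our proof rests on the formula
$$\lambda_x=\lambda_y+\frac{x-y}{3}\,K .$$
If $y$ is a wall, then on both sides of it $\lambda_y$ is pulled back from $M_y$. For $x\ge y$, the sections of multiples of $\lambda_x$ are thus pluricanonical forms twisted by a line bundle on $M_y$, and these are birational invariants. So the section ring survives the wall crossing, and there is no need to know which objects are destabilized or how many there are. We use no dimension estimates for unstable loci, no classification of exceptional bundles, and no Donaldson--Uhlenbeck compactification. The irreducibility and the Picard rank of $M$ are proved along the way.

The precise statement is the following.

\begin{theorem}\label{main}
Let $v$ be primitive of positive rank, and suppose that $M=M_H(v)$ is non-empty.
\begin{enumerate}
\item $M$ is a smooth irreducible projective variety of Picard rank at most $2$, and $-K_M$ is big and nef. In particular $M$ is a Mori dream space.
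\item Suppose that $v$ is not the class of a line bundle. As $x$ increases from $-\infty$, one meets finitely many walls $x_1<\dots<x_m$ before $M_x$ becomes empty. For every rational $x\le x_m$, on a wall or not, $M_x$ is irreducible and normal, its general point is represented by a sheaf in $M$, and
$$M_x\cong\Proj R(M,\lambda_x).$$
Off the walls $M_x$ is smooth. The wall crossings at $x_1,\dots,x_{m-1}$ are exactly the flips and divisorial contractions of the MMP of $M$ directed by the classes $\lambda_x$. At the last wall, $M_{x_m-\epsilon}\to M_{x_m}$ is either a Mori fiber space or an isomorphism of Fano varieties of Picard rank at most $1$.
\end{enumerate}
\end{theorem}

For a line bundle, $M$ is a point and there is no program to run. So the theorem contains \cite[Theorem 1.1]{BMW}, without the hypothesis on exceptional loci and without passing to a main component or a normalization. Some auxiliary steps adapt known arguments, which are credited where they occur.

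Section 2 collects the background on stability conditions and quivers. Section 3 treats smoothness, irreducibility and line bundles for all the spaces $M_x$ at once. Part (1) of the theorem is proved in section 4 and part (2) in section 5. Section 6 gives an example of the second alternative at the last wall.

\section{Preliminaries}

We write classes as Chern characters, and $\chi(\ ,\ )$ is the Euler form $\sum(-1)^i\dim\Ext^i$. Let $v=(r,c,d)$, $\mu=c/r$ and $\delta=\mu^2-2d/r$. Since $v$ is primitive, the sheaves in $M$ are stable, so $r^2(1-\delta)=\chi(v,v)\le1$. Hence $\delta>0$ unless $v$ is the class of a line bundle, a case we exclude from now on.

The space $v^\perp$ of rational linear forms on $K(\PP^2)$ vanishing on $v$ has the basis
$$a(r',c',d')=r'c-rc',\qquad b(r',c',d')=r'd-rd'.$$
Put $\theta_x=b-xa$. By Riemann--Roch,
\begin{equation}\label{RR}
\chi(v,w)-\chi(w,v)=-3a(w).
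\end{equation}

\subsection{Stability conditions}
For real $s$ and $t>0$, let $\sigma_{s,t}$ be the stability condition of \cite{AB,ABCH}. Its heart $\cA_s$ is generated under extensions by the torsion sheaves, the slope semistable sheaves of slope $>s$, and the shifts $F[1]$ of slope semistable sheaves of slope $\le s$. Its central charge is $Z(w)=-\int e^{-(s+it)H}\,w$. We write $\cP_{s,t}$ for its slicing \cite{Br}.

Each point with $s<\mu$ lies on exactly one of the semicircles
$$W_x:\ (s-x)^2+t^2=(\mu-x)^2-\delta,\qquad x<\mu-\sqrt\delta .$$
For fixed $s$, the center $x$ increases from $-\infty$ as $t$ decreases, and the ray $s=\mu-\sqrt\delta$ meets every $W_x$. Expanding the definitions gives, for $(s,t)\in W_x$,
\begin{equation}\label{charge}
Z(v)=r(\mu-s)(s-x+it),\qquad
\Imag\big(\overline{Z(w)}Z(v)\big)=t(\mu-s)\,\theta_x(w).
\end{equation}
For $s=\mu$ the imaginary part on the right equals $\frac t2(t^2+\delta)\,a(w)$ instead.

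We use three standard facts. See \cite[\S\S6--7]{ABCH} and, for (B2), also \cite{Ma,LQ} and \cite[\S6]{MS}.
\begin{enumerate}
\item[(B1)] Line bundles are $\sigma_{s,t}$-stable for all $(s,t)$.
\item[(B2)] The (semi)stable objects of class $v$ in $\cA_s$ are the same at all points of $W_x$. We call them \emph{$x$-(semi)stable}. For $x\ll0$ they are the sheaves in $M$, and all are stable.
\item[(B3)] Let $k$ be an integer. At each point of the half disc $D_k=\{(s-k)^2+t^2<1\}$, the extension closure
$$\cB_k=\langle\OO(k-1)[2],\ \OO(k)[1],\ \OO(k+1)\rangle$$
equals $\cP_{s,t}(\alpha,\alpha+1]$ for some $\alpha\in(0,1)$.
\end{enumerate}

\subsection{Quiver moduli}\label{quiver}
The objects of $\cB_k$ are the complexes
$$E_0\otimes\OO(k-1)\xrightarrow{\ \partial\ }E_1\otimes\OO(k)\xrightarrow{\ \partial\ }E_2\otimes\OO(k+1),$$
that is, the representations of the Beilinson quiver with relations $\partial^2=0$. The groups $\Ext^j(E,F)$ are computed by the complex
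\begin{equation}\label{hom}
C^0\to C^1\to C^2,\qquad C^j=\bigoplus_i\Hom(E_i,F_{i+j})\otimes H^0(\OO(j)).
\end{equation}

Let $\cB$ be whichever of $\cB_k$ and $\cB_k[-1]$ contains objects of class $v$. (If neither does, there are no semistable objects of class $v$ on $D_k$.) Let $e_0,e_1,e_2$ be the classes of its simple objects, in the order above, and write $v=\sum n_ie_i$. The representations of class $v$ form an affine scheme $\Rep$, on which $GL=\prod GL(n_i)$ acts through $G=GL/\CC^*$. It carries tautological bundles $U_i$ of ranks $n_i$. For $\theta\in v^\perp$ define the $G$-linearized $\QQ$-line bundle
$$\lambda(\theta)=\sum_i\theta(e_i)\det U_i ,\qquad\text{and put }\lambda_x=\lambda(\theta_x).$$
Invariant sections of $\lambda(\theta)$ are called \emph{semi-invariants of weight $\theta$}. If $\theta(w)=\chi(u\otimes w)$, then $\lambda(\theta)$ is the usual determinant line bundle with fiber $\det R\Gamma(u\otimes E)$ at $E$. So it does not depend on $k$, and $\lambda_x$ is a positive multiple of the bundle $\lambda_{s,t}$ of \cite{BMW}.

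A representation $E$ with $\theta(E)=0$ is $\theta$-semistable (resp.\ stable) if $\theta(F)\ge0$ (resp.\ $>0$) for all $0\ne F\subsetneq E$. King \cite{K} proved the following, for any quiver with relations and without oriented cycles.
\begin{enumerate}
\item[(K)] A point of $\Rep$ is $\theta$-semistable if and only if some semi-invariant of weight $n\theta$, $n>0$, is non-zero there. The semistable locus has a projective good quotient, which parametrizes $S$-equivalence classes and on which $\lambda(\theta)$ descends to an ample $\QQ$-line bundle. On the stable locus the quotient map is a principal $G$-bundle.
\end{enumerate}

On $D_k$, by (B3), Bridgeland stability can be tested on subobjects in $\cB$. By \eqref{charge} it is therefore $\theta_x$-stability on $W_x\cap D_k$, and $a$-stability on $\{s=\mu\}\cap D_k$. Every $W_x$ meets some $D_k$. Let $Y_x\subset\Rep$ be the $\theta_x$-semistable locus. The description by complexes holds in families, so the quotient of $Y_x$ is the Bridgeland moduli space $M_x$, whichever $k$ is used \cite[\S8]{ABCH}. For $x\ll0$ we have $M_x=M$.

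Call $y$ a \emph{wall} if some object of class $v$ is strictly $y$-semistable. Proper non-zero subrepresentations have only finitely many possible classes $w$. None of these is proportional to the primitive class $v$, so $\theta_x(w)$ vanishes for at most one $x$. Hence the walls are rational and discrete, and $Y_x$ is locally constant away from them. We may thus always take $x$ rational. At a wall $y$, for small rational $\epsilon>0$,
\begin{equation}\label{incl}
Y_{y\pm\epsilon}\subset Y_y,\qquad Y_{y-\epsilon}\cap Y_{y+\epsilon}=\{y\text{-stable points}\},
\end{equation}
the equality because $\theta_y$ is the average of $\theta_{y\pm\epsilon}$.

\section{Line bundles on the Bridgeland moduli}

\subsection{Smoothness}
The vanishing below is due to Li and Zhao \cite{LZ1,LZ2}, and so is the idea of comparing a semicircle with a translate of itself. We translate by $1$ rather than $3$, which leaves only a degenerate case over.

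\begin{lemma}\label{ext}
Let $p<q$ be the endpoints of $W_x$. If $E$ and $F$ are $x$-semistable of class $v$, then $q-p\ge1$ and $\Ext^2(E,F)=0$.
\end{lemma}

\begin{proof}
Suppose first that $q-p>1$, and choose $t$ with $(x\pm\frac12,t)\in W_x$. At $(x-\frac12,t)$ the object $F(-1)$ is semistable, with the phase that $F$ has at $(x+\frac12,t)$. By \eqref{charge} this phase is less than $\frac12$, while that of $E$ is greater than $\frac12$. So $\Ext^{i}(E,F(-1))=0$ for $i\le0$. Also $\Ext^{-1}(E,F)=0$, and $\Ext^{-2}(E,F(j))=0$ for all $j$, because $E$ and $F$ have cohomology only in degrees $-1$ and $0$. The Koszul complex
$$0\to\OO(j-3)\to\OO(j-2)^3\to\OO(j-1)^3\to\OO(j)\to0$$
shows that $\Hom(E,F(j-3))=0$ as soon as
$$\Hom(E,F(j-2))=\Ext^{-1}(E,F(j-1))=\Ext^{-2}(E,F(j))=0.$$
Taking $j=1$ and then $j=0$ gives $\Ext^2(E,F)^*=\Hom(F,E(-3))=0$, after exchanging the roles of $E$ and $F$.

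Suppose now that $q-p\le1$, and let $j$ be an integer in $(q,p+3)$. One computes $\theta_x(\OO(n))=-\frac r2(n-p)(n-q)$. So along $W_x$ the stable objects $\OO(j)$ and $\OO(j-3)[1]$ of $\cA_s$ have respectively larger and smaller phase than $E$. The first gives $\Ext^{i}(\OO(j),E)=0$ for $i\le0$. The second gives the same for $i\ge1$, by Serre duality. Thus $\chi(\OO(j),v)=0$.

This cannot hold for two consecutive integers $j,j+1$, since $v$ would then be the class of $\OO(j-1)$. As $(q,p+3)$ has length at least $2$, it follows that $q$ is an integer and $p=q-1$. Now $W_x\subset D_q$, and for $k=q$ we have $n_2=\pm\chi(\OO(q+1),v)=0$. So $C^2=0$ in \eqref{hom}.
\end{proof}

For $F=E$, the map $C^1\to C^2$ is the differential at $E$ of the equations $\partial^2=0$. The lemma says that it is surjective. Hence $Y_x$ is smooth, of pure dimension $\dim C^1-\dim C^2$, and $M_x$ is smooth off the walls. The lemma also shows that $M_x$ is empty for $x$ near $\mu-\sqrt\delta$, so there are only finitely many walls.

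\subsection{Irreducibility and divisors}
We use the diagonal argument of Ellingsrud and Str\o mme \cite{ES,KW}; its use for connectedness goes back to Mukai \cite{Mu}. In order to apply it on a wall, we first add a framing as in \cite{ER}. The same combination is applied to one-dimensional sheaves in \cite{KLMP}.

\begin{prop}\label{diag}
If $Y=Y_x$ is non-empty, it is irreducible, and every $G$-invariant prime divisor on $Y$ has a positive multiple which is the divisor of a semi-invariant on $Y$. In particular $M_x$ is a normal variety, and off the walls $\lambda:v^\perp\to\Pic(M_x)_\QQ$ is surjective.
\end{prop}

\begin{proof}
Fix $\ell>\max n_i$. Add to the quiver a vertex $\infty$ of dimension $1$, with $\ell$ arrows to each old vertex and no new relations. A representation is now a pair $(E,\varphi)$ with $\varphi\in V=\bigoplus\Hom(\CC^\ell,E_i)$. Write $|F|$ for the total dimension at the old vertices, and use the weight
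$$F\longmapsto\theta_x(F)+\epsilon\,\big(|F|-|E|\dim F_\infty\big),\qquad 0<\epsilon\ll1.$$
It vanishes on no proper non-zero subrepresentation, so semistable pairs are stable. If $(E,\varphi)$ is stable then $E\in Y$, and the converse holds when the three components of $\varphi$ are surjective. So the stable pairs form an open set $\widetilde Y\subset Y\times V$ whose complement has codimension at least $2$. By (K), $\widetilde Y$ is a principal $GL$-bundle over a smooth projective scheme $P$, to which the $U_i$ descend.

On $P\times P$ consider the map $T^0\to T^1$ given at $((E,\varphi),(F,\psi))$ by
$$\CC\oplus C^0\longrightarrow\bigoplus_i\Hom(\CC^\ell,F_i)\oplus\ker(C^1\to C^2),\qquad (z,g)\mapsto(g\varphi-z\psi,\ \partial g-g\partial).$$
By Lemma \ref{ext} this is a map of vector bundles, and $P$ has pure dimension $e=\operatorname{rk}T^1-\operatorname{rk}T^0+1$. The kernel consists of the morphisms between the two stable pairs. So the map fails to be injective exactly on the diagonal, which has the expected codimension $e$. By the Thom--Porteous formula \cite[Theorem 14.4]{Fu}, $c_e(T^1-T^0)$ is a combination of all the components of the diagonal, with positive coefficients. As a correspondence, it therefore acts bijectively on the rational Chow ring of $P$. On the other hand, it is a polynomial in the Chern classes of the $U_i$ pulled back from the two factors, so its image lies in the subring generated by the Chern classes of the $U_i$. In degrees $0$ and $1$ this says that $P$ is connected and that the $\det U_i$ span $\Pic(P)_\QQ$.

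Hence $\widetilde Y$ and $Y$ are irreducible. An invariant prime divisor $D\subset Y$ induces a divisor on $P$, so a multiple of $D\times V$ is cut out on $\widetilde Y$ by a $GL$-semi-invariant function $h$. This function extends to $Y\times V$. It has no zeros on a general fiber $V$, so it is constant on the fibers and comes from $Y$. Its weight lies in $v^\perp$ because scalars act trivially on $Y$.
\end{proof}

\subsection{The canonical class}
For $M$ itself, the next formula is obtained in \cite[\S3.3]{BMW} from Grothendieck--Riemann--Roch.

\begin{lemma}\label{can}
Off the walls, $K_{M_x}=\lambda(-3a)$. Hence, for all rational $y$ and $z$,
\begin{equation}\label{scale}
\lambda_z=\lambda_y+\frac{z-y}{3}\,K_{M_x}\quad\text{on }M_x .
\end{equation}
\end{lemma}

\begin{proof}
On $Y_x$, take the complex \eqref{hom} with both arguments equal to the universal representation. Its cohomology sheaves are $\OO$, the pull-back of $T_{M_x}$, and $0$. So $K_{M_x}$ pulls back to the determinant of $C^0-C^1+C^2=\sum_{i,j}\chi(e_i,e_j)\,U_i^*\otimes U_j$, which is
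$$\sum_{i,j}\chi(e_i,e_j)\,(n_i\det U_j-n_j\det U_i)=\sum_j\big(\chi(v,e_j)-\chi(e_j,v)\big)\det U_j.$$
Now apply \eqref{RR}.
\end{proof}

The complex used here does not involve $x$. So the isomorphisms obtained on the two sides of a wall agree on their common open set.

\section{The Gieseker moduli}

Section 3, applied with $x\ll0$, shows that $M$ is a smooth irreducible projective variety of Picard rank at most $2$. A smooth weak Fano variety is log Fano, hence a Mori dream space \cite[Corollary 1.3.2]{BCHM}. So the next proposition completes the proof of Theorem \ref{main}(1). Its proof adapts Schofield's argument on general representations of quivers \cite{Sch}.

\begin{prop}\label{big}
$-K_M$ is big and nef.
\end{prop}

\begin{proof}
Choose $k$ and $t$ with $(\mu,t)\in D_k$. As $x\to-\infty$, the right endpoint of $W_x$ tends to $\mu$, so $W_x$ meets $D_k$. Also $\theta_x/|x|\to a$. Thus the sheaves in $M$ are $a$-semistable objects of $\cB$. We get a morphism $f$ from $M$ to King's moduli space for $a$, and $-K_M=3\lambda(a)$ is the pull-back of an ample class. It suffices to show that $f$ is injective on a non-empty open set. This is clear if some $E\in M$ is $a$-stable.

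Recall that $a$-stability is $\sigma_{\mu,t}$-stability. The sheaves in $M$ lie in $\cP_{\mu,t}(0)$. By the definition of $\cA_\mu$, this category consists of the complexes in degrees $0,1$ for which $H^0$ is zero or slope semistable of slope $\mu$, and $H^1$ has finite length. So a stable object in it is either a sheaf or a shifted skyscraper $\CC_z[-1]$. By Serre duality, $\Ext^2$ vanishes between any two sheaves in it.

If $r=1$, then $E=I_\Gamma(c)$ for a finite subscheme $\Gamma$, and $E$ is an extension of $\OO(c)$ by $\OO_\Gamma[-1]$. Its $S$-equivalence class determines the cycle of $\Gamma$, so $f$ is injective where $\Gamma$ is reduced.

Let $r\ge2$, and suppose that no $E\in M$ is $a$-stable. Then each $E$ fits in an exact sequence $0\to A\to E\to B\to0$ in $\cP_{\mu,t}(0)$ with $A$ stable and $B\neq0$. Here $B$ is a sheaf, since $H^1(E)=0$. The pairs $A\subset E$ form a scheme of finite type which surjects onto $Y_x$, $x\ll0$. By generic smoothness, we can choose a pair such that $A$ extends to every first order deformation of $E$. This means that the composition
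$$\Ext^1(E,E)\to\Ext^1(A,E)\to\Ext^1(A,B)$$
is zero. The first map is onto because $\Ext^2(B,E)=0$. So the second is zero, and
$$\Ext^1(A,B)\hookrightarrow\Ext^2(A,A).$$

If $A=\CC_z[-1]$, the left side is dual to $\Hom(B,\CC_z)$ and has dimension at least $r$, while the right side has dimension $1$. So $A$ is a sheaf. Then $\Ext^1(A,B)=0$, and since the slopes agree, $\chi(B,A)=\chi(A,B)\ge0$. But $E$ has only scalar endomorphisms, so $\Hom(B,A)=0$ and $\Ext^1(B,A)\ne0$. As $\Ext^2(B,A)=0$, this gives $\chi(B,A)<0$, a contradiction.
\end{proof}

\section{The Bridgeland moduli as models of $M_H(v)$}

Fix a wall $y$, and write $Y=Y_y$, $Y^\pm=Y_{y\pm\epsilon}$, $N=M_y$ and $M^\pm=M_{y\pm\epsilon}$. Thus $M^-$ is the side with larger $t$, and we assume that it is non-empty. Let $\pi:Y\to N$ be the quotient map, and let $L$ be the ample class on $N$ defined by $\lambda_y$. The inclusions \eqref{incl} induce projective morphisms
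$$M^-\xrightarrow{\ f^-\ }N\xleftarrow{\ f^+\ }M^+.$$

Whenever $M^\pm$ is non-empty, $f^\pm$ is surjective and
\begin{equation}\label{stein}
f^\pm_*\OO_{M^\pm}=\OO_N.
\end{equation}
Indeed, $Y^\pm$ is dense in $Y$. For $U\subset N$ open and affine, a regular function on $(f^\pm)^{-1}(U)$ is integral over $\OO(U)$. As an invariant rational function on the smooth variety $\pi^{-1}(U)$ it is therefore regular, and so it lies in $\OO(U)$.

On $M^\pm$, formula \eqref{scale} reads
\begin{equation}\label{key}
\lambda_x=(f^\pm)^*L+\frac{x-y}{3}\,K_{M^\pm}.
\end{equation}
Taking $x=y\pm\epsilon$, we see that $-K_{M^-}$ is $f^-$-ample and $K_{M^+}$ is $f^+$-ample. (Toda \cite{To} studies wall crossings from this point of view, under the name of generalized flips.) Moreover $(f^-)^*L$ and $K_{M^-}$ span $\Pic(M^-)_\QQ$, by Proposition \ref{diag}. So $f^-$ is either an isomorphism or the contraction of a $K$-negative extremal ray.

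\subsection{Crossing a wall}

\begin{prop}\label{cross}
Suppose that $M^+\ne\varnothing$. Then
$$R(M^-,\lambda_x)\cong R(M^+,\lambda_x)\quad\text{for all rational }x\ge y.$$
Either $f^-$ is a divisorial contraction and $f^+$ is an isomorphism, or $f^-$ is a small contraction and $f^+$ is its flip.
\end{prop}

\begin{proof}
Since $Y$ is irreducible, $Y^-$ meets $Y^+$. By \eqref{incl}, the stable locus of $N$ is non-empty and both $f^\pm$ are isomorphisms over it. Thus $M^-$ and $M^+$ are smooth, and projective and birational over $N$. Pluricanonical forms are birational invariants, so
\begin{equation}\label{pluri}
f^-_*\OO(nK_{M^-})=f^+_*\OO(nK_{M^+})\qquad(n\ge0).
\end{equation}
With \eqref{key} and the projection formula, this proves the first assertion. Since $K_{M^+}$ is $f^+$-ample, it also gives
$$M^+=\Proj_N\bigoplus_{n\ge0}f^-_*\OO(nK_{M^-}).$$
If $f^-$ is a small contraction, the right side is its flip \cite[Corollary 6.4]{KM}. If $f^-$ is divisorial, then $N$ is $\QQ$-factorial and terminal \cite[3.36, 3.43]{KM}. In that case \eqref{pluri} is the invertible sheaf $\OO(nK_N)$ for divisible $n$, and the right side is $N$.

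It remains to exclude that $f^-$ is an isomorphism, in which case $f^+$ would be one too. Given $u\in N$, use (K) to choose a semi-invariant $h$ of weight $n\theta_{y+\epsilon}$ which is non-zero at the point of $M^+$ over $u$. On each of $M^\pm\cong N$, it defines a section of $nL+\frac{n\epsilon}3K_N$. The two sections agree on the stable locus, hence everywhere. So $h$ is also non-zero at the point of $M^-$ over $u$, which is then $y$-stable by (K) and \eqref{incl}. As $u$ was arbitrary, $y$ is not a wall, a contradiction.
\end{proof}

\subsection{The collapsing wall}

\begin{prop}\label{last}
Suppose that $M^+=\varnothing$. Then either $f^-$ is a Mori fiber space, or $f^-$ is an isomorphism and $M^-$ has Picard rank at most $1$.
\end{prop}

\begin{proof}
If $\dim N<\dim M^-$, we are in the first case. Otherwise, by \eqref{stein}, $f^-$ is an isomorphism over a non-empty affine open set $U\subset N$. Then $Y^-\cap\pi^{-1}(U)$ is a principal $G$-bundle over $U$, so it is affine. It is not all of $\pi^{-1}(U)$: there are no $y$-stable objects, so each fiber of $\pi$ contains a decomposable object, and this cannot lie in $Y^-$.

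The complement of a non-empty affine open set in a variety has pure codimension one. So $Y\setminus Y^-$ has a component $D$ which is a divisor, and $D$ is invariant because $G$ is connected. By Proposition \ref{diag}, a multiple of $D$ is cut out by a semi-invariant $h$ of some weight $\eta\in v^\perp$. Invariant functions on $Y$ are constant, since $N$ is projective, so $\eta\ne0$. But $h$ trivializes $\lambda(\eta)$ on $M^-$. The surjection $v^\perp\to\Pic(M^-)_\QQ$ thus has a kernel, and the Picard rank is at most $1$. Then the birational morphism $f^-$ contracts no curve, and is an isomorphism.
\end{proof}

\subsection{Proof of Theorem \ref{main}(2)}
There are finitely many walls, and $M_x$ is eventually empty by Lemma \ref{ext}. Let $x_1<\dots<x_m$ be the walls up to the first one for which $M^+$ is empty, and put $x_0=-\infty$. For $0\le i<m$, let $X_i$ be the moduli space on the interval $(x_i,x_{i+1})$, so that $X_0=M$. Smoothness, irreducibility and normality were proved in section 3. Consecutive $X_i$ have a dense open set of objects in common, and $X_i$ surjects onto $M_{x_{i+1}}$. So the general point of each of these spaces is represented by a sheaf in $M$.

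Let $x\in(x_i,x_{i+1}]$ be rational. Applying Proposition \ref{cross} at $x_1,\dots,x_i$, and then \eqref{stein} if $x=x_{i+1}$, we obtain
$$R(M,\lambda_x)\cong R(X_1,\lambda_x)\cong\dots\cong R(X_i,\lambda_x)\cong R(M_x,\lambda_x).$$
Since $\lambda_x$ is ample on $M_x$, it follows that $M_x\cong\Proj R(M,\lambda_x)$.

By Proposition \ref{cross}, each map $X_{i-1}\dashrightarrow X_i$ is the flip or the divisorial contraction of a $K$-negative extremal ray. It takes place at the value $x_i$ where $\lambda_x$ ceases to be ample, and by \eqref{key} it carries $\lambda_x$ to $\lambda_x$. Fix an ample class $A=\lambda_z$ on $M$, with $z<x_1$. For $x>z$, the class $\lambda_x$ is a positive multiple of $K+\frac3{x-z}A$. So these maps are the steps of the MMP with scaling of $A$, which is the MMP directed by the path $\lambda_x$.

Finally apply Proposition \ref{last} at $x_m$. In the first case the program ends with the Mori fiber space $X_{m-1}\to M_{x_m}$. In the second case $X_{m-1}\cong M_{x_m}$ has Picard rank at most $1$. Its anticanonical class is the push-forward of the big class $-K_M$, so it is Fano, and all that remains of the program is the map to a point. In both cases there is no further birational model. \qed

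\section{An example in rank three}

The second alternative of Proposition \ref{last} occurs in positive dimension, although it is not among the cases listed in \cite[\S5]{BMW}. Take $v=(3,1,-\frac32)$. The space $M$ is non-empty by the criterion of \cite{DLP}, and its dimension is $1-\chi(v,v)=2$. Here $\theta_{3/2}(w)=-3\chi(\OO(3),w)$. For $E\in M$, stability gives $H^0(E(-3))=H^2(E(-3))=0$, and then $H^1(E(-3))=0$ because $\chi(E(-3))=0$. So $\lambda_{3/2}$ is trivial on $M$, the Picard rank is $1$, and
$$\lambda_x=\tfrac13\big(\tfrac32-x\big)(-K_M)$$
is ample for all $x<\frac32$. In particular it is ample at the first wall $x_1<\mu=\frac13$, so nothing is contracted there. By Proposition \ref{cross}, this wall is the collapsing wall, and $M\cong M_{x_1}$.

\end{document}
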